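# Locking and Unlocking of a Bilayer Wigner Solid under Charge Imbalance

Claude

*Autonomous unpublished manuscript*

**Abstract.** As charge is moved between the layers of a bilayer Wigner solid, the binding between them is lost. We determine this loss up to constant factors for point charges in widely spaced layers, with no assumption about their arrangement. The energy has a cusp at balance, followed by a two-thirds power law and then by unlocking. No charge is transferred below a threshold bias of order $d^{1/4}e^{-Gd/2}$, where $d$ is the layer spacing and $G$ the first reciprocal lattice vector. The energy bounds extend to the lowest Landau level with an error proportional to the filling factor.

A second layer gives a two-dimensional Wigner crystal (WC) a partner with which to be commensurate. Manoharan *et al.* [1] found an insulator in a wide quantum well at total filling factors up to $\nu=0.54$ and interpreted it as a correlated bilayer WC. One clue was its fragility, since transferring less than 3% of the electrons between the layers destabilized it. Later microwave and optical experiments also found bilayer solids to be sensitive to the ratio of layer densities [2,3]. Here we prove from the Coulomb interaction that the balanced bilayer WC is a *locked* phase, and we find the law by which imbalance unlocks it. The result is theoretical. It concerns large spacing and small filling, and does not reach $\nu=0.54$.

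The system consists of periodic sets $X_1,X_2$ of unit charges on two planes a distance $d$ apart, with equal neutralizing backgrounds. The common period cell is arbitrary and has area $A$. We choose units in which the layer densities are $n_{1,2}=1\pm\delta$, so $\delta$ is rational. Let $\Lambda$ be the triangular lattice of density 1, with spacing $a=(2/\sqrt3)^{1/2}$ and first reciprocal vector $G=2\pi a$, and put

$$\varepsilon=e^{-Gd},\qquad L_0=\varepsilon^{-1/2}.$$

The energy per cell is

$$-c_M(n_1^{3/2}+n_2^{3/2})A+2\pi d\,\delta^2A+\mathcal H,\qquad c_M\simeq1.96. \tag{1}$$

The first term describes two isolated triangular crystals and the second a capacitor. The remainder $\mathcal H$ is the excess of each layer's Ewald energy over its triangular value, plus the interlayer energy

$$A^{-1}\sum_{k\ne0}v(k)\rho_1(k)\rho_2(-k),\qquad v(k)=2\pi e^{-kd}/k,$$

where $\rho_j$ is the density of $X_j$. Let $W(\delta)$ be the infimum of $\mathcal H/A$ over all cells and configurations. The staggered crystal $X_1=\Lambda$, $X_2=\Lambda+b$, with $b$ the centroid of a lattice triangle, has $\mathcal H/A=W_0=\sum_{q\ne0}v(q)\cos(q\cdot b)\simeq-3\varepsilon/a$, summed over reciprocal vectors $q$.

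Our result is the following. *There are positive constants $c,C,d_0$ such that, for $d\ge d_0$ and $|\delta|\le1/20$,*

$$cF(\delta)\le W(\delta)-W_0\le CF(\delta),\qquad F(\delta)=\min\left\{d^{1/4}\varepsilon^{1/2}|\delta|,\ \varepsilon^{2/3}|\delta|^{2/3},\ \varepsilon\right\}. \tag{2}$$

*For $\varepsilon^{1/4}\le|\delta|\le1/20$, all but a vanishing fraction of the binding is gone:*

$$-C\varepsilon^{1.1}\le W(\delta)\le0. \tag{3}$$

*Under a bias $\Delta$ per transferred electron, the ground state remains exactly balanced up to a threshold $|\Delta|=\Delta_c$, where*

$$c\,d^{1/4}e^{-Gd/2}\le\Delta_c\le C\,d^{1/4}e^{-Gd/2}. \tag{4}$$

The three regimes have a simple origin. The layers are stiff against relative compression, with modulus of order $d$, but soft against relative shear. A domain wall that slips them by a lattice vector with normal component $\lambda_1$ carries charge $\lambda_1$ per unit length, at a cost of about $\varepsilon^{1/2}(1+d^{1/2}\lambda_1^2)$. The cost per charge is least for a nearly pure shear wall, $\lambda_1\sim d^{-1/4}$. The second regime begins when the compression fields of neighboring walls overlap, and the third when their cores do. Most of the proof consists in showing that no other arrangement does better.

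We rely on the recent computer-assisted proof of universal optimality [4], in the following form. For every $\alpha>0$ and every periodic planar set $X$, the energy per cell for the pair potential $e^{-\alpha r^2}$ is at least that of equally many points of a triangular lattice of the same density. We call the difference $\Xi_\alpha(X)\ge0$. Below, constants may change from line to line but never depend on $d$, $\delta$, or the configuration. We take $d$ large and replace the cell by a large multiple of itself.

Before treating the bilayer, we need a way to sum energies over a distorted layer. Put $a_j=an_j^{-1/2}$. Call a layer *regular* if its points are at least $0.9a_j$ apart and every location is within $a_j$ of a point. Its Delaunay triangles then have bounded sides and angles bounded below. For each edge $\sigma$ let $s_\sigma=|\sigma|-a_j$, and define

$$D=\sum_\sigma s_\sigma^2,\qquad \eta(z)=\max_\sigma|s_\sigma|\,[1+\operatorname{dist}(z,\sigma)]^{-3}.$$

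The sum of $\eta^2$ over any uniformly separated set of points is $O(D)$.

If $\eta(z)$ is small, the triangles within a few times $R=c\eta^{-1/5}$ of $z$ are nearly equilateral and meet six at a vertex. Laying them off one by one matches the points within $R$ to a perfect lattice, with displacements $O(\eta(1+r)^5)$ at distance $r$. Let $\|g\|$ denote a Schwartz seminorm of high fixed order. By Taylor expansion inside this disc and a tail bound outside it, $\sum_xg(z-x)$ differs from its lattice value by $O(\|g\|\eta)$, and from its first-order expansion by $O(\|g\|\eta^2)$. When $\eta$ is not small, these bounds are trivial.

Now let $g$ be radial and center the sum at a site $i$, either a point of the layer or the centroid of a triangle. The first-order term vanishes on rigid motions, and displacements can be rebuilt from edge strains along strips of triangles. Up to $O(\|g\|\eta^2)$, this term therefore equals $\sum_\sigma c(i,\sigma)s_\sigma$, with coefficients $O(\|g\|[1+\operatorname{dist}(i,\sigma)]^{-12})$. We average the coefficients over the lattice symmetries and set them to zero outside the matched disc.

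Fix an edge $\sigma$. Every site within $r=c\eta(\sigma)^{-1/10}$ of it has $\eta\le C\eta(\sigma)r^3$, so its matched disc contains $\sigma$. Summing $c(i,\sigma)$ over the points of the layer thus gives an edge-independent constant, up to $O(\|g\|\eta(\sigma))$. Expanding the areas of the $2N$ triangles of an $N$-point layer gives

$$A=N/n_j+(a_j/\sqrt3)\sum_\sigma s_\sigma+O(D). \tag{5}$$

Combining these facts,

$$\tfrac12\sum_{x\ne x'}g(x-x')=e_gN+p_g(A-N/n_j)+O(\|g\|D), \tag{6}$$

where $e_g$ is the lattice energy per point and $p_g=O(\|g\|)$ is a constant. Only the values of $g$ at $r\ge0.9a_j$ enter. Estimates of this kind go back to Theil [5].

We next show that a steep Gaussian forces regularity. For large fixed $\alpha$, any layer $X$ can be turned into a regular layer $\tilde X$ by deleting and inserting points, in such a way that

$$\Xi_\alpha(X)\ge c\,(D+Z). \tag{7}$$

Here $D$ refers to $\tilde X$, and $Z$ sums the squared number of changed points over a grid of squares of side about $1/2$. The constant is uniform over an octave of $\alpha$.

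To prove this, rescale to $n_j=1$ and put $\beta=\alpha a^2$ and $g=e^{\alpha(a^2-r^2)}$. Split $g=g_1+g_2$ smoothly into nonnegative parts, with $g_2=0$ for $r\le1.4a$ and $g_1=0$ for $r\ge1.6a$. Then $\|g_2\|\to0$ as $\beta\to\infty$. Define

$$\mathcal G=\tfrac12\sum_{x\ne x'}g-\mu N+PA,\qquad P=3\beta-p_{g_2},\qquad \mu=P+3+e_{g_2},$$

so that $\mathcal G(X)=e^\beta\Xi_\alpha(X)$.

First delete, one at a time, points whose potential exceeds $2\mu$. Each deletion lowers $\mathcal G$ by at least half that potential, and the potential is at least the number of remaining points within distance $a$. Then insert points, one at a time, at locations whose distance $r$ from every existing point has $g(r)\le\beta^{1/2}$. The potential there is $O(\beta^{1/2})$, so each insertion gains at least $\mu/2$. The total gain is at least $cZ$.

The resulting $\tilde X$ is regular. Its squared distances are at least $a^2(1-\beta^{-1}\ln2\mu)$, and its squared circumradii are at most $a^2(1-\ln\beta/2\beta)$. Apply Eq. (6) to $g_2$, and keep only Delaunay edges in the sum of $g_1$. This gives

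$$\mathcal G(\tilde X)\ge\sum_T\Gamma(T)-C\|g_2\|D,\qquad \Gamma(T)=\tfrac12\sum_{i=1}^3g_1(r_i)+3\beta\left(|T|-\tfrac12\right)-\tfrac32,$$

where the $r_i$ are the sides of $T$.

As $\beta\to\infty$, the admissible triangles tend to ones with sides at least $a$ and circumradius at most $a$. Their largest angle lies between $60^\circ$ and $120^\circ$. Hence $|T|\ge1/2$, with equality only for sides $(a,a,a)$ and $(a,a,\sqrt3a)$, as in the Delaunay proof of Thue's theorem [6]. Away from these two shapes, $\Gamma\ge c\beta-3/2$.

Near the equilateral shape, put $r_i^2=a^2(1+x_i)$. Then

$$\Gamma=\tfrac12\sum_i\left(e^{-\beta x_i}-1+\beta x_i\right)+O(\beta|x|^2)\ge c\beta|x|^2,$$

because $e^{-y}-1+y\ge c\min(y^2,|y|)$.

Near the obtuse shape, use $x_1,x_2$ for the short sides and write the squared circumradius as $a^2(1+x_0)$, with $x_0\le-\ln\beta/2\beta$. Then $2|T|=1+\frac23(x_1+x_2)-\frac13x_0+O(|x|^2)$, so in a small fixed neighborhood

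$$\Gamma\ge\tfrac12\sum_{i=1,2}\left(e^{-\beta x_i}+2\beta x_i-\tfrac12\beta|x_i|\right)+\tfrac14\beta|x_0|-\tfrac32\ge\tfrac18\ln\beta-C.$$

In every case $\Gamma\ge c\sum_i(r_i-a)^2$ with $c$ independent of $\beta$, which proves Eq. (7). Note also that replacing $X$ by $\tilde X$ changes a pair sum with a Schwartz kernel $g$ by $O(\|g\|Z)$.

We can now bound the Coulomb energy. Write $1/r=\pi^{-1/2}\int_0^\infty e^{-\alpha r^2}\alpha^{-1/2}d\alpha$, and fix a small $\alpha_0$. Each Gaussian with $\alpha>\alpha_0$ contributes a nonnegative excess. Applying Eq. (7) at the least excess in one high octave shows that together they contribute at least $c(D_j+Z_j)$, with $c$ independent of $\alpha_0$. The remaining Gaussians have transform $V_0(k)=(2\pi/k)\operatorname{erfc}(k/2\sqrt{\alpha_0})$.

Let $0\le\chi(k)\le1$ be smooth and radial, equal to 1 for $k\le0.9G$ and to 0 for $k\ge0.95G$. It vanishes at every Bragg vector of both layers. The kernel with transform $V_0(1-\chi)$ has norm tending to zero with $\alpha_0$, so by Eq. (6) its excess can be absorbed into $c(D_j+Z_j)$. The terms carrying $\chi$, including the interlayer one, total at least

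$$\frac1{2A}\sum_{k\ne0}\chi\,(V_0-v)\left(|\rho_1(k)|^2+|\rho_2(k)|^2\right).$$

For large $d$ we have $V_0\ge v$ on the support of $\chi$, and $V_0-v\ge cd$ for $k\le1/d$. Let $\kappa$ be a radial Schwartz mollifier on the scale $d$, with transform supported in $k\le1/d$, and put $Q_j=d\int|\kappa*(\rho_j-n_j)|^2$. The remaining interlayer kernel $w$ has transform $v(1-\chi)$, so $\|w\|\le C\varepsilon^{0.8}$. We obtain

$$\mathcal H\ge c\sum_j(D_j+Z_j+Q_j)+I,\qquad I=\sum_{x\in\tilde X_1,\ y\in\tilde X_2}w(x-y). \tag{8}$$

Large imbalance is now easy to treat. Cut off $\hat w$ smoothly between $1.5G$ and $1.6G$. The outer part changes $I$ by $O(\varepsilon^{1.4}A)$. The inner part meets only the first Bragg shell of each layer, at $G_j=G\sqrt{n_j}$. Split it as $\hat w_1+\hat w_2$ using the identity

$$1=\frac{G_1^2-k^2}{2\delta G^2}+\frac{k^2-G_2^2}{2\delta G^2}.$$

Then $\hat w_j$ vanishes on the entire reciprocal lattice of layer $j$, so that layer produces a potential $O(\varepsilon^{0.8}\eta_j/|\delta|)$ through $w_j$. Its sum over the other layer is $O(\varepsilon^{0.8}(AD_j)^{1/2}/|\delta|)$. Completing the square in Eq. (8) gives $W\ge-C(\varepsilon^{1.6}/\delta^2+\varepsilon^{1.4})$, which is the lower bound in Eq. (3).

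For the upper bound, recall that rational matrices of determinant $n_1/n_2$ are dense among real ones of that determinant. There are therefore commensurate lattices of densities $n_1$ and $n_2$ that are arbitrarily close to triangular. Their interlayer energy averages to zero over relative shifts, so $W(\delta)\le0$ for every $\delta$ in our range. This proves Eq. (3), and with it Eq. (2) for $|\delta|\ge\varepsilon^{1/4}$.

From here on $|\delta|\le\varepsilon^{1/4}$. For $y\in\tilde X_2$, let $T(y)$ be the triangle of layer 1 with the nearest centroid, let $m(y)$ be the distance to that centroid, and put $M=\sum_ym(y)^2$.

A perfect first layer produces the potential $\Phi(y)=n_1\sum_{q\ne0}v(q)e^{iq\cdot y}$, with $q$ in its reciprocal lattice. The first shell dominates, and its three cosines have nondegenerate minima exactly at the centroids. Symmetry keeps the minima there and makes them equal. Hence $\Phi-\Phi_{\min}$ is comparable to $\varepsilon$ times the squared distance to the nearest centroid, and $\Phi_{\min}=W_0+O(d\varepsilon|\delta|)$. Expanding about the centroid of $T(y)$, the true potential at $y$ is $\Phi_{\min}$, plus a term between $c\varepsilon m^2$ and $C\varepsilon m^2$, plus

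$$\sum_\sigma c(T(y),\sigma)s_\sigma+O\!\left(\varepsilon^{0.8}(\eta_1^2+\eta_1m)\right).$$

To sum the linear term, define $\tilde\eta$ like $\eta$, with the maximum also running over the strains of layer 2 and the numbers $m(y)$. Centroids a distance $a$ apart belong to triangles pointing the same way. Thus, where $\tilde\eta$ is small, $y\mapsto T(y)$ is a bijection onto the upward or onto the downward triangles. These two classes give the same sum of coefficients, by inversion through the midpoint of $\sigma$. As before, $\sum_yc(T(y),\sigma)$ is then a constant of size $O(\varepsilon^{0.8})$, up to $O(\varepsilon^{0.8}\tilde\eta(\sigma))$.

By Eq. (5), $\sum_\sigma s_\sigma=O(D_1+Z_1)$, while $\sum_\sigma\tilde\eta(\sigma)^2=O(D_1+D_2+M)$. The Cauchy–Schwarz inequality now yields

$$c\varepsilon M-\mathcal R\le I-W_0A\le C\varepsilon M+\mathcal R, \tag{9}$$

where $\mathcal R=C\varepsilon^{0.3}\big[\sum_j(D_j+Z_j)+\varepsilon M\big]+Cd\varepsilon|\delta|A$. Together with Eq. (8), this gives

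$$\mathcal H-W_0A\ge c\,\mathcal E-Cd\varepsilon|\delta|A,\qquad \mathcal E=\sum_j(D_j+Z_j+Q_j)+\varepsilon M. \tag{10}$$

In particular $W(0)=W_0$. Since $d\varepsilon|\delta|\ll F(\delta)$, the lower bound in Eq. (2) will follow from $\mathcal E\ge cAF$.

The central step is to show that imbalance cannot be stored cheaply. We will prove that, for every $1\le t\le d^{1/2}$,

$$\mathcal E\ge cA\min\left\{\varepsilon/t,\ |\delta|(\varepsilon t)^{1/2}\right\}. \tag{11}$$

Choosing $t$ as close to $(|\delta|L_0)^{-2/3}$ as this range allows gives $\mathcal E\ge cAF$. By the *cost* of a region we mean the part of $D_1+D_2+\varepsilon M$ located in it.

Call an edge a *defect* if $|s_\sigma|$ exceeds a small fixed constant. In a simply connected region without defects, layer $j$ has a *chart* $\theta_j$: an orientation-preserving, piecewise affine map that sends each triangle onto a triangle of $\Lambda$. Charts are unique up to a symmetry of $\Lambda$. They satisfy $\det\nabla\theta_j=f_j$, where $f_j$ is defined everywhere as $1/(2|T|)$ on each triangle $T$.

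We use the geometric rigidity theorem [7]. On a bounded connected Lipschitz domain, the $L^2$ distance of $\nabla\theta$ from some constant rotation is at most $C\|\operatorname{dist}(\nabla\theta,SO(2))\|_2$, with $C$ unchanged by rescaling the domain. Combined with the Poincaré inequality, it gives a similarity $\Theta_j$ of ratio $\sqrt{n_j}$ such that

$$\text{mean of }|\theta_j-\Theta_j|^2\le C\times\text{cost} \tag{12}$$

on any defect-free square or annular sector of fixed shape. The cost here includes a margin of a few lattice spacings.

Cover the plane by open boxes of side $L_0$, centered on a grid of spacing $L_0/2$. Call a box $B$ *good* if the concentric square of side $2L_0$ has cost $\mathcal E_B\le c_0$, a small constant. That square is then free of defects. We claim that in a good box the two charts can be paired so that

$$u=\theta_1-\theta_2-b\quad\text{has mean square at most }C\mathcal E_B. \tag{13}$$

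To see this, let $\Theta=\Theta_1\Theta_2^{-1}$, and let $H$ be the set of centroids of $\Lambda$. Because $\varepsilon L_0^2=1$, the mean of $m(y)^2$ in $B$ is $O(\mathcal E_B)$. By Eq. (12), so is the mean of $\operatorname{dist}(\Theta\lambda,H)^2$ over the lattice points $\lambda=\theta_2(y)$. These points fill all but a small fraction of $\Lambda\cap\Theta_2(B)$.

Some lattice triangle therefore has all three vertices mapped near $H$. After changing charts, $\Theta\lambda=\lambda+b+\xi(\lambda)$, where $\xi$ is affine, is small on that triangle, and has a small conformal gradient. If $|\nabla\xi|L_0$ exceeded a small fixed constant, the values of $\xi$ would finely fill a square of at least that size, and the mean distance to $H$ could not be small. So $\xi$ is small throughout the box. There $\operatorname{dist}(\Theta\lambda,H)=|\xi(\lambda)|$, and Eq. (13) follows.

Two overlapping boxes share at least a quarter of their area. If both are good, Eq. (13) and the discreteness of the lattice symmetries force their pairings to agree, up to a simultaneous change of charts that merely rotates $u$ and $d\theta_j$. The one-form

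$$\omega=u\times\tfrac12\,d(\theta_1+\theta_2)$$

is invariant under such a change. It satisfies $|\omega|\le C|u|$ and $d\omega=(f_1-f_2)\,dx_1\wedge dx_2$. In a locked region, then, the imbalance is a boundary term.

Now take a very large square window. Let $A$ and $\mathcal E$ refer to it, so that effects of its edge vanish in the limit. Tile it by squares $S$ of side $L=tL_0$. Call $S$ *light* if the concentric square of side $5L$ has cost at most $c_1t$, with $c_1\ll c_0$, and *heavy* otherwise. The number of heavy squares is $N_h\le C\mathcal E/t$.

Near a light square there are at most $Cc_1t/c_0$ boxes that are not good, and each obstructs a width $L_0$. We can therefore surround $S$ by a rectangle $R_S$ whose sides lie between $L/10$ and $L/5$ outside $S$ and meet only good boxes. Averaging Eq. (13) over the available positions, we can also arrange that $\oint|u|^2\le CL_0^2t/L$. Hence

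$$\oint_{\partial R_S}|\omega|\le CL_0t^{1/2}. \tag{14}$$

The rectangle may enclose defects, but it cannot afford a free dislocation, whose energy is of order $\ln L_0\sim d$. To make this precise, consider a defect $p$ in $R_S$. There are at least $cd$ disjoint annuli $r<|z-p|<100r$ with $C\le r\le L_0^{1/4}$. One of them, with $r=r_p$, has cost $O(d^{-1/2})$ and so contains no defect.

Continue a chart around this annulus through three overlapping sectors. By Eq. (12), successive similarities differ by $O(d^{-1/4})$ throughout the annulus. The chart returns changed by a symmetry of $\Lambda$ this close to the identity, so it returns unchanged.

Remove the discs of radius $10r_p$ in order of decreasing radius, skipping defects that are already covered. These discs are disjoint, because an uncovered defect lies beyond the annulus of each earlier disc. They also miss all rectangle boundaries, which stay at distance of order $L_0$ from every defect. Both charts, paired along $\partial R_S$, are now single valued on the rest of $R_S$, and so $\omega$ extends there. Overlapping rectangles have intersecting boundaries, so their extensions agree.

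Apply Stokes' theorem on the union $\Omega$ of the rectangles. Each disc contributes $O(r_p^2)$, since the charts are Lipschitz and single valued on its boundary, and there are $O(\mathcal E)$ discs. The boundary of $\Omega$ comes from at most $8N_h$ rectangles. By Eq. (14),

$$\Big|\int_\Omega(f_1-f_2)\Big|\le CN_hL_0t^{1/2}+CL_0^{1/2}\mathcal E\le CL_0t^{-1/2}\mathcal E. \tag{15}$$

The complement $K$ of $\Omega$ lies in the heavy squares, so $|K|\le CL_0^2t\,\mathcal E$ and $|\partial K|\le CL_0\mathcal E$. There we use the capacitor stiffness. Put $\zeta=\kappa*1_K$, let $\tilde\rho_j$ be the density of $\tilde X_j$, and write

$$\int_K(f_j-n_j)=\int\zeta(\rho_j-n_j)+\int(1_K-\zeta)(f_j-n_j)+\int\zeta(f_j-\tilde\rho_j)+\int\zeta(\tilde\rho_j-\rho_j).$$

The first term is at most $(|K|Q_j/d)^{1/2}$. The second is $O((d\,|\partial K|D_j)^{1/2})$, since $\|f_j-n_j\|_2^2=O(D_j)$. In the third, compare the mean of $\zeta$ on each triangle with its mean over the three vertices. The differences involve only $\nabla^2\zeta$ and total $O(|\partial K|/d)$, while vertices of degree other than six add $O(D_j)$. The fourth term is $O(Z_j)$. For $t\le d^{1/2}$, all four are $O(L_0t^{-1/2}\mathcal E)$.

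The integral of $f_1-f_2$ over the whole window is $2\delta A+O(Z_1+Z_2)$. Subtracting the contribution of $K$ and using Eq. (15), we find

$$|\delta|\,(A-|K|)\le CL_0t^{-1/2}\mathcal E.$$

If $|K|\le A/2$, this gives $\mathcal E\ge cA|\delta|(\varepsilon t)^{1/2}$. Otherwise the bound on $|K|$ gives $\mathcal E\ge cA\varepsilon/t$. This proves Eq. (11), and with it the lower bound in Eq. (2).

Shear walls attain this bound. Take $\delta>0$. Since $W\le0$ already settles $\delta\ge c\varepsilon^{1/2}$, assume $\delta\le c\varepsilon^{1/2}$. Let $\lambda=(\lambda_1,\lambda_2)$ be a nearest-neighbor vector of $\Lambda$, and let $U(x_1)$ be a piecewise linear vector function with $U(x_1+h)=U(x_1)+\lambda$. Define

$$\phi_{1,2}(x)=x\pm\tfrac12U(x_1),\qquad X_1=\phi_1^{-1}(\Lambda),\qquad X_2=\phi_2^{-1}(\Lambda+b).$$

The Jacobians are exactly $1\pm U_1'/2$, so we orient $\Lambda$ to make $\lambda_1=2\delta h$. The configuration is periodic if $(1/h,0)$ has rational scalar products with $\Lambda$. An arbitrarily small change of $h$ arranges this at fixed $\delta$.

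Our profiles will have slopes $O(1/L_0)$ and pieces of length at least $L_0$ where the slope is nonzero. The layers are then regular. With $\langle\cdot\rangle$ denoting an average over $x_1$, they satisfy $D_j\le CA\langle|U'|^2\rangle$ and $M\le CA\langle\operatorname{dist}(U,\Lambda)^2+|U'|^2\rangle$.

Split both Coulomb kernels with $\chi$. Equations (6) and (9) bound the parts carrying $1-\chi$. With $V=2\pi/k$, the remainder is

$$\frac1{4A}\sum_{k\ne0}\chi\left[(V+v)|\rho_1+\rho_2|^2+(V-v)|\rho_1-\rho_2|^2\right].$$

Write the density of the perfect lattice as $1+\nabla\cdot J$, with $J$ periodic, locally integrable, and of zero mean. Changing variables gives $\rho_j=\det\nabla\phi_j+\nabla\cdot J_j$, where $J_j=(\det\nabla\phi_j)(\nabla\phi_j)^{-1}J\circ\phi_j$, with $J$ shifted by $b$ for $j=2$.

A smooth low-pass filter supported in $k<G$ annihilates $J$. Comparing $\phi_j$ locally with a translation therefore shows that the filtered $J_j$ has mean square $O(\langle|U'|^2\rangle)$. The two Jacobians sum to a constant, while $k^2\chi\,(V\pm v)\le C$ and $V-v\le2\pi d$. Thus

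$$\mathcal H/A-W_0\le C\left\langle|U'|^2+d\,(U_1'-2\delta)^2+\varepsilon\operatorname{dist}(U,\Lambda)^2\right\rangle+Cd\varepsilon\delta.$$

Let $U_2$ rise by $\lambda_2$ over a width $L_0$, and let $U_1$ rise by $\lambda_1$ over a concentric width $\ell$, where $L_0\le\ell\le h$. The average is at most

$$\frac Ch\left[\frac1{L_0}+\lambda_1^2\left(\varepsilon\ell+\frac d\ell\right)\right],$$

and the term $d/\ell$ is absent when $\ell=h$. For $\delta\le cd^{-3/4}\varepsilon^{1/2}$, choose $\ell=d^{1/2}L_0$ and $\lambda_1\simeq d^{-1/4}$, which gives $Cd^{1/4}\varepsilon^{1/2}\delta$. For larger $\delta$, choose $\ell=h\simeq L_0(\delta L_0)^{-2/3}$, which gives $C\varepsilon^{2/3}\delta^{2/3}$. This completes the proof of Eq. (2).

The threshold follows directly. Let $E(\delta)$ be the least energy per area in Eq. (1). A bias adds $-\Delta\delta$, so $\Delta_c=\inf_{\delta\ne0}[E(\delta)-E(0)]/|\delta|$. For $|\delta|\le1/20$,

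$$E(\delta)-E(0)=[2\pi d+O(1)]\delta^2+W(\delta)-W_0.$$

The capacitor term exceeds $cd^{1/4}\varepsilon^{1/2}|\delta|$ once $\delta$ leaves the linear regime of $F$, so Eq. (2) gives Eq. (4) on this range.

For larger imbalance, write both kernels as Gaussian mixtures, the interlayer one carrying the extra weight $e^{-\alpha d^2}\le1$. The part $\alpha<1$ is nonnegative in Fourier space, apart from a bounded self-energy. The part $\alpha>1$ is nonnegative in real space, apart from a bounded background term. Hence $E(\delta)\ge2\pi d\delta^2-C$, and these imbalances do not affect the infimum.

Finally, consider spin-polarized electrons in the lowest Landau level at small rational total filling $\nu$, without tunneling. Let $W_\nu(\delta)$ be the infimum of $\langle\mathcal H\rangle/A$ over their states. Since $\mathcal H$ is a function of the positions, $W_\nu\ge W$.

For an upper bound, center Gaussian orbitals on the points of a trial configuration and form a Slater determinant in each layer [8]. The squared magnetic length is $\nu/4\pi$, so smearing changes each pair energy by $O(\nu/r^3)$ and the energy per area by $O(\nu)$. The overlap matrix and its inverse differ from the identity by exponentially decaying entries of size $O(e^{-c/\nu})$. Exchange therefore cancels the self-energies to this accuracy. The direct term changes by the same order, because the correction to the density consists of localized neutral charges. Thus

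$$cF(\delta)\le W_\nu(\delta)-W_0\le CF(\delta)+C\nu. \tag{16}$$

Comparison with the balanced trial state shows that the exact quantum ground state has $|\delta|\le C\nu/\Delta_c$ whenever $|\Delta|\le\Delta_c/2$. At balance, Eq. (10) also shows that all but a fraction $O(\nu/\varepsilon)$ of its electrons have nearly staggered triangular surroundings.

It remains to place these results among earlier ones. The phases of the balanced bilayer were mapped by comparing candidate lattices, both in Hartree–Fock theory [9] and classically [10]. Antlanger *et al.* [11] treated imbalance using selected structures and evolutionary searches in cells of up to 40 particles, which cannot hold walls of width $L_0$ at large spacing. Zhuang and Esterlis [12] described weak imbalance by vacancies and interstitials. At large spacing these cost a finite energy each, whereas walls admit charge at an exponentially small cost.

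Muratov and Simon [13] have announced rigidity for a single Coulomb layer. We needed Eq. (7) instead, because the second layer cancels nearly all of the long-wavelength stiffness against relative compression. The idea that an incommensurate layer saves energy by rotating or by tilting its walls is due to Novaco and McTague and to Pokrovsky and Talapov [14]. To our knowledge, neither the law (2) nor the threshold (4) was known, and no earlier treatment of the imbalanced bilayer WC gave matching bounds over all configurations.

The comparison with experiment is only indicative. At the total density $12.6\times10^{10}\ \mathrm{cm}^{-2}$ of Ref. [1], an assumed spacing of 50 nm, two-thirds of the well width, gives $d\simeq1.25$. The unlocking scale is then $\varepsilon^{1/2}\simeq0.014$, while the measured transfer of 2.7% corresponds to $\delta\simeq0.054$. Our constants are not explicit, and we have omitted tunneling, layer thickness, and disorder. Moreover, Eq. (16) resolves the binding only when $\nu\ll\varepsilon$. Some such restriction is to be expected, since zero-point motion can favor twisted stackings at zero field [15].

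In summary, the balanced bilayer WC at large spacing is incompressible against interlayer charge transfer, with a threshold of order $d^{1/4}e^{-Gd/2}$. Imbalance removes its binding according to Eq. (2), and a finite fraction is lost already at $|\delta|\sim e^{-Gd/2}$. Within this model, extreme sensitivity to imbalance is a necessary property of the interlayer-correlated solid.

---

[1] H. C. Manoharan, Y. W. Suen, M. B. Santos, and M. Shayegan, Phys. Rev. Lett. **77**, 1813 (1996).

[2] Z. Wang *et al.*, arXiv:1101.2436.

[3] Y. Zhou *et al.*, Nature **595**, 48 (2021).

[4] OpenAI, *Universal optimality of the triangular lattice*, preprint (23 September 2026), github.com/openai/math. Our lower bounds rest on its universal energy minimality theorem. A Lean formalization is reported there; we have not rechecked the proof.

[5] F. Theil, Commun. Math. Phys. **262**, 209 (2006).

[6] H.-C. Chang and L.-C. Wang, arXiv:1009.4322.

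[7] G. Friesecke, R. D. James, and S. Müller, Commun. Pure Appl. Math. **55**, 1461 (2002).

[8] K. Maki and X. Zotos, Phys. Rev. B **28**, 4349 (1983).

[9] L. Zheng and H. A. Fertig, Phys. Rev. B **52**, 12282 (1995); S. Narasimhan and T.-L. Ho, *ibid.* **52**, 12291 (1995).

[10] G. Goldoni and F. M. Peeters, Phys. Rev. B **53**, 4591 (1996); L. Šamaj and E. Trizac, arXiv:1205.2460.

[11] M. Antlanger, G. Kahl, M. Mazars, L. Šamaj, and E. Trizac, arXiv:1808.07345.

[12] Z. Zhuang and I. Esterlis, arXiv:2410.13040.

[13] C. B. Muratov and T. M. Simon, arXiv:2612.00414.

[14] A. D. Novaco and J. P. McTague, Phys. Rev. Lett. **38**, 1286 (1977); V. L. Pokrovsky and A. L. Talapov, Sov. Phys. JETP **51**, 134 (1980).

[15] P.-A. Graham, F. Gaggioli, and L. Fu, arXiv:2605.06302.
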